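# Regularity of solutions to quantum master equations: The sharp growth condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum master equations in Lindblad form whose coefficients satisfy the Lyapunov inequality $\mathcal L(C^2)\le K(I+C^2)$ on vectors of bounded energy. The usual well-posedness theorems also require the drift $G$ to be controlled by $C$ or by $C^2$. We prove that the Lyapunov inequality alone is equivalent to the existence of a solution semigroup with the corresponding energy bound. If $G$ grows subexponentially in $C$, this semigroup is unique and trace preserving. It is then the limit of every stable and consistent approximation, and it is represented by the linear stochastic Schrödinger equation. The growth condition is sharp: for each $\varepsilon>0$, uniqueness can fail when $G$ grows like $e^{\varepsilon C}$. In particular, a single moment inequality suffices for all polynomial bosonic models.

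## 1. Introduction

We ask when a formal energy estimate determines the evolution of an open quantum system with unbounded coefficients, and we find the growth rate of the coefficients at which it stops doing so.

### 1.1. The master equation and the Lyapunov inequality

Let $G,L_1,L_2,\dots$ be operators in a separable complex Hilbert space $\mathfrak h$, formally related by $G=-iH-\frac12\sum_kL_k^*L_k$. The quantum master equation is

$$\frac{d}{dt}\rho_t(\varrho)=\mathcal L_*(\rho_t(\varrho)),\qquad \mathcal L_*(\varrho)=G\varrho+\varrho G^*+\sum_kL_k\varrho L_k^* .\tag{1.1}$$

Its formal adjoint is $\mathcal L(A)=AG+G^*A+\sum_kL_k^*AL_k$. Fix a self-adjoint operator $C\ge0$, and regard $C^2$ as the energy. One expects states of finite energy to keep finite energy when

$$\mathcal L(C^2)\le K(I+C^2).\tag{1.2}$$

Equation (1.1) is closely related to the linear stochastic Schrödinger equation

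$$dX_t=GX_t\,dt+\sum_kL_kX_t\,dW^k_t,\tag{1.3}$$

where the $W^k$ are independent real Wiener processes.

### 1.2. Previous work

Mora [10, Theorems 4.3–4.5] proved that (1.1) has a unique semigroup solution and that this solution preserves finite energy. His hypothesis (H) asks that $G$ be relatively bounded with respect to $C$, and that (1.3) be well posed among processes of finite mean energy. For $C$-bounded coefficients, Fagnola and Mora [6] derive the second requirement from (1.2).

Other results also combine (1.2) with a further assumption.

- Chebotarev and Fagnola [3] start from Davies' minimal semigroup [4]. They assume that $G$ generates a semigroup and that $C^2$ dominates $\sum_kL_k^*L_k$, together with domain conditions.
- Van Luijk [16] introduced energy-limited dynamics and deduced this property from (1.2) under regularity assumptions. His generation theorem [16, Appendix B] extends Nelson's commutator theorem [11] to dissipative $C^2$-bounded operators.
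- Hérouard [9] solved (1.3) when $G$ is bounded from $\mathcal D(C)$ to its dual, in our notation.
- Gondolf, Möbus and Rouzé [8] treat polynomials in creation and annihilation operators. They assume (1.2) for a sequence of powers of the number operator whose exponents tend to infinity. Robin and Rouchon [13] prove convergence of Galerkin approximations under the same assumption.

In [3], [8], [9] and [10], the Lyapunov operator $C^2$ must therefore be at least comparable in size with $\sum_kL_k^*L_k$.

### 1.3. Principal objectives

We assume (1.2) only on vectors with bounded spectral support for $C$, and we establish the following.

**(O1)** With no growth condition, (1.2) is necessary and sufficient for the existence of a solution semigroup whose energy grows at most by the factor $e^{Kt}$ (Theorem 2.1).

**(O2)** If the norm of $G$ on the spectral subspace $\{C\le r\}$ is $e^{o(r)}$, there is exactly one solution semigroup with an energy bound of this kind. It preserves the trace, is the limit of all stable consistent schemes, and is represented through (1.3) (Theorems 2.2, 2.3 and 3.1).

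**(O3)** The rate $e^{o(r)}$ cannot be replaced by $e^{\varepsilon r}$ for any $\varepsilon>0$ (Theorem 5.1). Uniqueness among all strongly continuous semigroups holds for $C^2$-bounded $G$, and can fail for $C^{2+\varepsilon}$-bounded $G$ (Theorems 2.4 and 5.2).

Under (O2), the closure of $G$ need not generate a semigroup. Section 6 shows that this happens for a single oscillator with one quartic jump operator.

Our starting point is (1.2), not the abstract well-posedness assumption in (H). We treat autonomous coefficients that map bounded-energy vectors into $\mathfrak h$. More singular coefficients, which [3] and [9] allow, are not considered.

### 1.4. Technical ideas

Put $V=I+C^2$. Let $v$ be the error made by truncating a resolvent equation to $\{C\le r\}$, and let $z$ be the residual. The residual lives on $\{C>r\}$ and may be very large, so it cannot be estimated directly. We study instead

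$$F(\tau)=\Re\langle v,V(V+\tau)^{-1}z\rangle .$$

The value $F(0)$ controls the error. Interpolating between the norm estimate and the energy estimate gives $F(\tau)=O(1/\tau)$ for $\tau>0$. Moreover, $F$ is analytic for $|\tau|<r^2$. Chebyshev extrapolation then carries the bound back to $\tau=0$, provided that $\log\|z\|=o(r)$.

The counterexample reverses this mechanism. With exponentially large coefficients, combinations of high-energy vectors can imitate a fixed low-energy profile.

### 1.5. Outline

Section 2 states the results on (1.1). Sections 3 and 4 concern the probabilistic representation and stationary states. Section 5 addresses optimality, and Section 6 treats bosonic systems. All proofs are in Section 7.

### 1.6. Notation

Scalar products are linear in the second variable, and $|x\rangle\langle y|z=\langle y,z\rangle x$. We write $\mathfrak L_1$ for the trace class. A *quantum operation* is a completely positive map on $\mathfrak L_1$ that does not increase the trace of positive operators. It is a contraction.

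We set $V=I+C^2$ and $\langle x,y\rangle_C=\langle V^{1/2}x,V^{1/2}y\rangle$. Further,

$$\Pi_r=\mathbf 1_{[0,r]}(C),\qquad \mathfrak D=\bigcup_{r>0}\Pi_r\mathfrak h .$$

A *dyad* is an operator $|x\rangle\langle y|$ with $x,y\in\mathfrak D$. We abbreviate $Lx=(L_kx)_k$, $\|Lx\|^2=\sum_k\|L_kx\|^2$ and $\|Lx\|_C^2=\sum_k\|L_kx\|_C^2$.

The energy of a positive $\varrho\in\mathfrak L_1$ is $\mathcal E(\varrho)=\sup_M\operatorname{tr}((V\wedge M)\varrho)$. It is finite exactly when $\varrho$ is $C$-regular in the sense of [10]. The functional $\mathcal E$ is monotone, countably additive and lower semicontinuous. Its sublevel sets are compact if $C$ has compact resolvent. The letter $c$ denotes unimportant constants.

## 2. Quantum master equation

**Hypothesis 1.** The maps $G,L_k:\mathfrak D\to\mathfrak h$ are linear, and

$$2\Re\langle x,Gx\rangle+\|Lx\|^2=0\qquad(x\in\mathfrak D).\tag{2.1}$$

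Then $G$ is densely defined and dissipative, hence closable. By the closed graph theorem, every $G\Pi_r$ is bounded. On dyads we define

$$\mathcal L_*(|x\rangle\langle y|)=|Gx\rangle\langle y|+|x\rangle\langle Gy|+\sum_k|L_kx\rangle\langle L_ky| .$$

**Hypothesis 2.** We have $L_k\mathfrak D\subset\mathcal D(C)$ for all $k$, and there is $K\ge0$ such that

$$\ell(x):=2\Re\langle Vx,Gx\rangle+\|Lx\|_C^2\le K\|x\|_C^2\qquad(x\in\mathfrak D).\tag{2.2}$$

**Hypothesis 3.** The function $\gamma(r)=\|V^{-1/2}G\Pi_r\|$ satisfies

$$\liminf_{r\to\infty}\frac{\log(1+\gamma(r))}{r}=0 .\tag{2.3}$$

Since $\gamma(r)\le\|G\Pi_r\|$, Hypothesis 3 holds whenever $G$ is bounded relative to some power of $C$, or relative to $\exp(C^\theta)$ with $\theta<1$.

**Definition 2.1.** A *semigroup solution* of (1.1) is a semigroup $(\rho_t)_{t\ge0}$ of quantum operations such that, for every dyad $\sigma$,

$$\lim_{t\downarrow0}\frac{\rho_t(\sigma)-\sigma}{t}=\mathcal L_*(\sigma)\quad\text{in }\mathfrak L_1 .\tag{2.4}$$

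Following [16], we call it *energy-limited with rate* $\omega\ge0$ if

$$\mathcal E(\rho_t(\varrho))\le e^{\omega t}\mathcal E(\varrho)\qquad(t\ge0,\ \varrho\ge0).\tag{2.5}$$

It is *energy-limited* if this holds for some $\omega$.

Semigroup solutions are strongly continuous, because the dyads span a dense subspace. Their existence needs no growth condition.

**Theorem 2.1.** *Assume Hypothesis 1, and let $K\ge0$. Hypothesis 2 holds with constant $K$ if and only if there is a semigroup solution that is energy-limited with rate $K$. If $C$ has compact resolvent, this solution can be chosen trace preserving.*

*Proof.* See Section 7.2. ∎

Let $\mathfrak D_*$ be the set of $y\in\mathfrak D$ that lie in the domains of $G^*$ and of all $L_k^*$ and satisfy $\sum_k\|L_k^*y\|^2<\infty$. The following is our main result.

**Theorem 2.2.** *Under Hypotheses 1–3, equation (1.1) has exactly one energy-limited semigroup solution $(\rho_t)$. It preserves the trace and has rate $K$. For every $\varrho\in\mathfrak L_1$ and $y,y'\in\mathfrak D_*$,*

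$$\frac d{dt}\langle y,\rho_t(\varrho)y'\rangle=\langle G^*y,\rho_t(\varrho)y'\rangle+\langle y,\rho_t(\varrho)G^*y'\rangle+\sum_k\langle L_k^*y,\rho_t(\varrho)L_k^*y'\rangle .\tag{2.6}$$

Uniqueness follows from a stronger statement, in the spirit of the Lax equivalence theorem. Define the truncations

$$G_r=\Pi_rG\Pi_r,\qquad \mathcal L_*^r(\varrho)=G_r\varrho+\varrho G_r^*+\sum_k(L_k\Pi_r)\varrho(L_k\Pi_r)^* .$$

**Theorem 2.3.** *Assume Hypotheses 1–3, and let $\omega\ge0$. The following limits hold strongly on $\mathfrak L_1$, locally uniformly in $t$.*

*(a) Let $h_n\to0$ be positive, and let $\Lambda_n$ be quantum operations with $\mathcal E(\Lambda_n\varrho)\le e^{\omega h_n}\mathcal E(\varrho)$ for $\varrho\ge0$. If $(\Lambda_n\sigma-\sigma)/h_n\to\mathcal L_*(\sigma)$ for every dyad $\sigma$, then $\Lambda_n^{\lfloor t/h_n\rfloor}\to\rho_t$.*

*(b) Let $\mathcal M_n$ be bounded generators of semigroups of quantum operations satisfying (2.5). If $\mathcal M_n\sigma\to\mathcal L_*(\sigma)$ for every dyad $\sigma$, then $e^{t\mathcal M_n}\to\rho_t$. In particular, $e^{t\mathcal L_*^r}\to\rho_t$ as $r\to\infty$.*

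*Proof of Theorems 2.2 and 2.3.* See Sections 7.3 and 7.4. ∎

When $G$ grows slowly, neither positivity nor an energy bound is needed to identify the solution.

**Theorem 2.4.** *Assume Hypotheses 1 and 2, and suppose that $\|Gx\|\le c\|Vx\|$ on $\mathfrak D$. Then $(\rho_t)$ is the only strongly continuous semigroup on $\mathfrak L_1$ that satisfies (2.4).*

*If $\|Gx\|\le c\|x\|_C$ on $\mathfrak D$ and $\varrho$ is $C$-regular, then $t\mapsto\rho_t(\varrho)$ is continuously differentiable in trace norm and solves (1.1), with $\mathcal L_*$ extended by continuity.*

*Proof.* See Section 7.5. ∎

**Remark 2.1.** Weakly continuous semigroups are strongly continuous, and their weak and strong generators coincide. Hence the semigroup $C$-solutions of [10, Definition 4.1] satisfy (2.4). Under (1.2), the $C$-bounded case of Theorem 2.4 thus recovers the existence, regularity and uniqueness conclusions of [10, Theorems 4.4 and 4.5].

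## 3. Probabilistic representation

Let $\xi$ be a square integrable, $\mathfrak F_0$-measurable, $\mathfrak h$-valued random variable. Denote by $X^r$ the solution of the following equation, which has bounded coefficients:

$$dX^r_t=G_rX^r_t\,dt+\sum_kL_k\Pi_rX^r_t\,dW_t^k,\qquad X^r_0=\xi .$$

**Theorem 3.1.** *Under Hypotheses 1–3, there is an adapted, mean-square continuous process $X$ such that $\sup_{t\le T}\mathbb E\|X_t^r-X_t\|^2\to0$ for every $T$. The process $\|X_t\|^2$ is a martingale, and*

$$\rho_t(\mathbb E|\xi\rangle\langle\xi|)=\mathbb E|X_t\rangle\langle X_t|,\qquad \mathbb E\|X_t\|_C^2\le e^{Kt}\,\mathbb E\|\xi\|_C^2 .$$

*For $y\in\mathfrak D_*$, a predictable version of $X$ satisfies*

$$\langle y,X_t\rangle=\langle y,\xi\rangle+\int_0^t\langle G^*y,X_s\rangle\,ds+\sum_k\int_0^t\langle L_k^*y,X_s\rangle\,dW^k_s .$$

*Proof.* See Section 7.6. ∎

## 4. Regular stationary solutions

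The criterion for stationary states of Fagnola and Rebolledo [7], whose regular version is objective (O2) of [10], extends to our setting.

**Theorem 4.1.** *Assume Hypotheses 1–3. Let $D\ge0$ be self-adjoint with compact resolvent and $\mathfrak D\subset\mathcal D(D)$. Suppose that $\ell(x)\le K\|x\|^2-\|Dx\|^2$ on $\mathfrak D$. Then $(\rho_t)$ has a stationary density operator. Every stationary density operator $\varrho_\infty$ is $D$-regular, with $\operatorname{tr}(D\varrho_\infty D)\le K$.*

*Proof.* See Section 7.7. ∎

## 5. Optimality of the growth conditions

**Theorem 5.1.** *For every $\varepsilon>0$ there are $C$ with compact resolvent and $G,L_k$ satisfying Hypotheses 1 and 2 with $K=0$, such that*

$$\|G\Pi_r\|\le c\,e^{\varepsilon r}\qquad(r>0),$$

*and (1.1) has two distinct trace preserving semigroup solutions, both energy-limited with rate $0$.*

**Theorem 5.2.** *For every $\varepsilon>0$ there are $C$ with compact resolvent and $G,L_k$ satisfying Hypotheses 1 and 2 with $K=0$, such that $\|Gx\|\le c\|C^{2+\varepsilon}x\|$ on $\mathfrak D$, and (1.1) has two distinct trace preserving semigroup solutions.*

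By Theorem 2.2, at most one of the two solutions in Theorem 5.2 is energy-limited.

*Proof of Theorems 5.1 and 5.2.* See Section 7.8. ∎

## 6. Quantum oscillators

Consider finitely many bosonic modes, with total number operator $N$.

**Theorem 6.1.** *Let $H,L_1,\dots,L_m$ be polynomials in the creation and annihilation operators, with $H$ symmetric. Suppose that for one real $p>0$,*

$$\mathcal L((I+N)^p)\le K(I+N)^p\tag{6.1}$$

*as forms on the finite-particle vectors. Then Theorems 2.2, 2.3 and 3.1 apply with $V=(I+N)^p$, and $\mathfrak D_*=\mathfrak D$ is the space of finite-particle vectors.*

In [8], inequality (6.1) is required for arbitrarily large $p$. The next example shows that the difference matters.

**Theorem 6.2.** *For one mode, take $H=0$ and the single jump operator $L=(N-I-a^2)N$. Then (6.1) holds with $p=1$ and $K=0$. However:*

*(i) $G=-\frac12L^*L$ is not essentially self-adjoint on the finite-particle vectors;*

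*(ii) (6.1) fails for every $p\ge4$ and every $K$;*

*(iii) hypothesis (H) of [10] fails for every $C$ that has the finite-particle vectors as a core.*

*Proof of Theorems 6.1 and 6.2.* See Section 7.9. ∎

## 7. Proofs

### 7.1. Preliminaries

We use two standard results on Banach spaces.

*Trotter–Kato theorem* [5, Theorem III.4.9]. Let $A_n$ generate contraction semigroups, and let $\mu>0$. Suppose that $(\mu-A_n)^{-1}$ converges strongly to an operator with dense range. Then the limit is $(\mu-A)^{-1}$, where $A$ generates a contraction semigroup, and $e^{tA_n}\to e^{tA}$ strongly, locally uniformly in $t$.

*Chernoff's inequality* [5, Lemma III.5.1]. Every contraction $\Lambda$ satisfies $\|e^{m(\Lambda-I)}x-\Lambda^mx\|\le\sqrt m\,\|\Lambda x-x\|$.

Note also that, for generators $A_n$ of contraction semigroups,

$$x_n\to x,\ \ A_nx_n\to y\quad\Longrightarrow\quad(\mu-A_n)^{-1}(\mu x-y)\to x .\tag{7.1}$$

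In the rest of this subsection we assume Hypotheses 1 and 2.

By (2.1), $e^{t\mathcal L^r_*}$ is a trace preserving quantum operation. Clearly $\mathcal L_*^r\to\mathcal L_*$ on dyads. By (2.2), the operators $V^{1/2}G_rV^{-1/2}$ and $V^{1/2}L\Pi_rV^{-1/2}$ are bounded. Conjugating by $V^{1/2}$ therefore gives, for $C$-regular $\varrho$,

$$\frac d{dt}\mathcal E(e^{t\mathcal L_*^r}\varrho)=\operatorname{tr}(Q_re^{t\mathcal L_*^r}\varrho),\qquad\text{where }\langle x,Q_rx\rangle=\ell(\Pi_rx).\tag{7.2}$$

Hence $e^{t\mathcal L_*^r}$ satisfies (2.5) with rate $K$. Likewise, $\|e^{tG_r}\|\le1$ and $\|e^{tG_r}x\|_C\le e^{Kt/2}\|x\|_C$.

Fix $\lambda\ge1+K/2$, and put

$$\mu=2\lambda-1,\qquad R_r=(\lambda-G_r)^{-1}\Pi_r,\qquad S_r=LR_r .$$

**Lemma 7.1.** *Along some sequence $r\to\infty$, the operators $R_r$ and $S_r$ converge weakly to bounded operators $R:\mathfrak h\to\mathfrak h$ and $S=(S^k)_k:\mathfrak h\to\ell^2(\mathfrak h)$. These satisfy*

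$$2\lambda\|Rf\|^2+\|Sf\|^2\le2\Re\langle f,Rf\rangle\qquad(f\in\mathfrak h),\tag{7.3}$$

$$(2\lambda-K)\|Rf\|_C^2+\|Sf\|_C^2\le2\Re\langle f,Rf\rangle_C\qquad(f\in\mathcal D(C)),\tag{7.4}$$

$$R(\lambda-G)x=x,\qquad S(\lambda-G)x=Lx\qquad(x\in\mathfrak D).\tag{7.5}$$

*Moreover, if $(f_n)$ is bounded and $Rf_n\to0$, then $\Pi_rf_n\to0$ for every $r$. In particular, $R$ is injective.*

*Proof.* The vector $u=R_rf$ lies in $\Pi_r\mathfrak h$ and solves $\Pi_r(\lambda-G)u=\Pi_rf$. Pair this equation with $u$ and with $Vu$, and use (2.1) and (2.2). This gives (7.3) and (7.4) for $R_r,S_r$. These inequalities provide uniform bounds, and they pass to weak limits by lower semicontinuity. Relation (7.5) holds for $R_r,S_r$ as soon as $x\in\Pi_r\mathfrak h$.

Since $R+R^*\ge0$, the convergence $Rf_n\to0$ implies $(R+R^*)f_n\to0$, and so $R^*f_n\to0$. By (7.5),

$$\|\Pi_rf_n\|^2=\langle R^*f_n,(\lambda-G)\Pi_rf_n\rangle\to0 .\qquad∎$$

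For $f\in\mathfrak h$ and $u=Rf$, define

$$\alpha(f)=|u\rangle\langle u|,\qquad \beta(f)=|\lambda u-f\rangle\langle u|+|u\rangle\langle\lambda u-f|+\sum_k|S^kf\rangle\langle S^kf| .$$

The next lemma is an operator version of the classical maximum principle behind Lyapunov criteria for nonexplosion.

**Lemma 7.2.** *The operators $\mu\alpha(f)-\beta(f)$, with $f\in\mathcal D(C)$, span a dense subspace of $\mathfrak L_1$.*

*Proof.* For a Hermitian form $b$ on $\mathcal D(C)$, put

$$\Psi_f(b)=2\Re b(u,f)-b(u,u)-\sum_kb(S^kf,S^kf),\qquad u=Rf .$$

Suppose that the lemma is false. Then there is a bounded self-adjoint $A\ne0$ such that, for all $f\in\mathcal D(C)$,

$$\Psi_f(\langle\cdot,A\,\cdot\rangle)=\operatorname{tr}\big(A(\mu\alpha(f)-\beta(f))\big)=0 .$$

After multiplying $A$ by a real number, we may assume that

$$m:=\sup\{\langle x,Ax\rangle-\|x\|_C^2:\ x\in\mathcal D(C),\ \|x\|=1\}>0 .$$

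The form $b(x,y)=m\langle x,y\rangle+\langle x,y\rangle_C-\langle x,Ay\rangle$ is nonnegative. By (7.3), $\Psi_f(\langle\cdot,\cdot\rangle)\ge\mu\|u\|^2$. By (7.4), $\Psi_f(\langle\cdot,\cdot\rangle_C)\ge0$. Hence

$$m\mu\|Rf\|^2\le\Psi_f(b)\le2\Re b(u,f)-b(u,u)\le b(f,f).$$

Choose unit vectors $f_n$ with $b(f_n,f_n)\to0$. Then $\|f_n\|_C$ is bounded and $Rf_n\to0$, so $\Pi_rf_n\to0$ by Lemma 7.1. For large $r$, this contradicts $1\le\|\Pi_rf_n\|^2+r^{-2}\|f_n\|_C^2$. ∎

**Lemma 7.3.** *Let $\Lambda_n$ be quantum operations, let $h_n\to0$ be positive, and put $\mathcal A_n=(\Lambda_n-I)/h_n$. Suppose that $\mathcal A_n\to\mathcal L_*$ on dyads. Suppose also that for each $f\in\mathcal D(C)$ there are $\alpha_n\to\alpha(f)$ with $\mathcal A_n\alpha_n\to\beta(f)$.*

*Then $\Lambda_n^{\lfloor t/h_n\rfloor}$ converges strongly, locally uniformly in $t$, to a semigroup solution. This solution depends only on $\lambda$, $R$ and $S$.*

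*Proof.* By (7.1) and Lemma 7.2, the resolvents $(\mu-\mathcal A_n)^{-1}$ converge strongly. Their limit is determined by $\mu\alpha(f)-\beta(f)\mapsto\alpha(f)$. By (7.1) again, it maps $(\mu-\mathcal L_*)\sigma$ to $\sigma$ for each dyad $\sigma$. The Trotter–Kato theorem gives a limit semigroup that satisfies (2.4).

Chernoff's inequality shows that $(\Lambda_n^{\lfloor t/h_n\rfloor}-e^{t\mathcal A_n})\sigma=O(\sqrt{h_n})$ on bounded time intervals. Density extends the convergence to $\mathfrak L_1$. Finally, strong limits of quantum operations are quantum operations. ∎

### 7.2. Proof of Theorem 2.1

*Necessity.* For $x\in\mathfrak D$, monotone convergence gives

$$\ell(x)=\lim_{M\to\infty}\operatorname{tr}\big((V\wedge M)\,\mathcal L_*(|x\rangle\langle x|)\big),\tag{7.6}$$

where the value $+\infty$ is allowed. If $(\rho_t)$ has rate $K$, then $\operatorname{tr}((V\wedge M)\rho_t(|x\rangle\langle x|))\le e^{Kt}\|x\|_C^2$. For large $M$, equality holds at $t=0$. Differentiating at $t=0$ and using (7.6) yields Hypothesis 2.

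*Sufficiency.* On the range of $R$, define $\widetilde G=\lambda-R^{-1}$ and $\widetilde L=SR^{-1}$. By (7.5), these operators extend $G$ and $L$. Inequalities (7.3) and (7.4) become

$$2\Re\langle u,\widetilde Gu\rangle+\|\widetilde Lu\|^2\le0\qquad(u\in R\mathfrak h),$$

$$2\Re\langle u,\widetilde Gu\rangle_C+\|\widetilde Lu\|_C^2\le K\|u\|_C^2\qquad(u\in R\mathcal D(C)).$$

The operator $\lambda-\widetilde G$ maps $R\mathfrak h$ onto $\mathfrak h$, and $R\mathcal D(C)$ onto $\mathcal D(C)$. Thus $\widetilde G$ is m-dissipative in $\mathfrak h$, and the restriction of $\widetilde G-K/2$ to $R\mathcal D(C)$ is m-dissipative in $\mathcal D(C)$.

For $h>0$ with $hK<1$, put $T_h=(I-h\widetilde G)^{-1}$ and

$$\Lambda_h(\varrho)=T_h\varrho T_h^*+h\sum_k(\widetilde L_kT_h)\varrho(\widetilde L_kT_h)^* .$$

This is an implicit Euler step; see [14] for related channel discretizations. Write $f=v-h\widetilde Gv$ with $v=T_hf$. Expanding the norms gives

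$$\|f\|^2\ge\|v\|^2+h\|\widetilde Lv\|^2,\qquad\|f\|_C^2\ge(1-hK)\|v\|_C^2+h\|\widetilde Lv\|_C^2,$$

the second inequality for $f\in\mathcal D(C)$. So $\Lambda_h$ is a quantum operation, and $\mathcal E(\Lambda_h\varrho)\le(1-hK)^{-1}\mathcal E(\varrho)$.

For $u=Rf$, as $h\to0$,

$$(T_hu-u)/h=T_h\widetilde Gu\to\lambda u-f,\qquad\widetilde LT_hu=ST_hf\to Sf .$$

Therefore $(\Lambda_h-I)\alpha(f)/h\to\beta(f)$ for all $f\in\mathfrak h$. By (7.5) and polarization, this includes convergence to $\mathcal L_*$ on dyads. Lemma 7.3 provides a semigroup solution, which has rate $K$ by lower semicontinuity.

*Compact resolvent.* For $C$-regular $\varrho$, the operators $(\mu-\mathcal L_*^r)^{-1}\varrho$ have energy at most $\mathcal E(\varrho)/(\mu-K)$. They therefore form a relatively compact set. A diagonal argument gives strong convergence of these resolvents along a sequence. By (7.1) and the Trotter–Kato theorem, $e^{t\mathcal L_*^r}$ converges along this sequence to a semigroup solution. The limit is trace preserving and has rate $K$. ∎

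### 7.3. The main estimate

**Lemma 7.4.** *Let $\nu$ be a finite signed measure on $[r^2,\infty)$, with total variation $\|\nu\|$, and let $F(\tau)=\int\frac{s}{s+\tau}\,\nu(ds)$. For every integer $m\ge2$,*

$$|F(0)|\le9\Big(\sup_{\tau\ge r^2/(2m^2)}|F(\tau)|+2^{-m}\|\nu\|\Big).$$

*Proof.* Put $b=r^2/2$ and $P(\tau)=\sum_{j<m}\int(-\tau/s)^j\,\nu(ds)$. Then $P(0)=F(0)$, and $|F-P|\le2^{-m}\|\nu\|$ on $[0,b]$.

A polynomial of degree at most $m$ that is bounded by $1$ on $[-1,1]$ is bounded outside that interval by the modulus of the Chebyshev polynomial $T_m$ [12]. After an affine change of variable, this gives

$$|P(0)|\le T_m\Big(\frac{m^2+1}{m^2-1}\Big)\sup_{[b/m^2,\,b]}|P| .$$

It remains to note that $T_m\big(\frac{m^2+1}{m^2-1}\big)\le\big(\frac{m+1}{m-1}\big)^m\le9$. ∎

Define

$$\delta(r)=\inf_{m\ge2}\Big\{\frac{72m^2}{r^2}+18\cdot2^{-m}(1+\gamma(r))\Big\}.$$

The choice $m=2+\lceil\log_2(r(1+\gamma(r)))\rceil$ shows that Hypothesis 3 implies

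$$\liminf_{r\to\infty}\delta(r)=0 .\tag{7.7}$$

This is the only use of Hypothesis 3.

**Lemma 7.5.** *Assume Hypotheses 1 and 2. Let $B_n$ be bounded operators such that $B_nx\to Gx$ for $x\in\mathfrak D$, and*

$$\|e^{tB_n}\|\le1,\qquad\|e^{tB_n}y\|_C\le e^{(\lambda-1)t}\|y\|_C\qquad(t\ge0,\ y\in\mathcal D(C)).$$

*Let $\|f\|_C\le1$ and $r>0$. Put $u_n=(\lambda-B_n)^{-1}f$ and $v_n=u_n-R_rf$. Then*

$$\limsup_{n\to\infty}\Re\langle v_n,(\lambda-B_n)v_n\rangle\le\delta(r).$$

*Proof.* For $\tau\ge0$, set

$$w_\tau=V(V+\tau)^{-1},\qquad q_\tau(v)=\Re\langle w_\tau v,(\lambda-B_n)v\rangle .$$

For $\tau>0$, the spectral theorem gives the usual formula for the quadratic $K$-functional:

$$\langle v,w_\tau v\rangle=\min_{y\in\mathcal D(C)}\big(\|v-y\|^2+\tau^{-1}\|y\|_C^2\big).$$

Hence $\|w_\tau^{1/2}e^{tB_n}v\|\le e^{(\lambda-1)t}\|w_\tau^{1/2}v\|$. Differentiating at $t=0$ shows that the quadratic form $q_\tau$ is nonnegative.

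Write $x=R_rf$. The Laplace formula for resolvents gives $\|u_n\|_C\le1$ and $\|x\|_C\le1$. Put

$$z=f-(\lambda-G)x=(I-\Pi_r)(f+Gx),\qquad\epsilon_n=\|(B_n-G)x\| .$$

Then $\epsilon_n\to0$, $\Pi_rz=0$ and $\|V^{-1/2}z\|\le1+\gamma(r)$. Moreover,

$$(\lambda-B_n)x=f-z-(B_n-G)x,\qquad(\lambda-B_n)v_n=z+(B_n-G)x .\tag{7.8}$$

Since $w_\tau\le V/\tau$, we have $q_\tau(u_n)=\Re\langle w_\tau u_n,f\rangle\le1/\tau$. Since $w_\tau x\perp z$, the first identity in (7.8) gives $q_\tau(x)\le1/\tau+\epsilon_n$. Nonnegativity of $q_\tau$ now yields

$$0\le q_\tau(v_n)\le2q_\tau(u_n)+2q_\tau(x)\le4/\tau+2\epsilon_n\qquad(\tau>0).$$

Let $F_n(\tau)=\Re\langle v_n,w_\tau z\rangle$. By the second identity in (7.8), $|q_\tau(v_n)-F_n(\tau)|\le2\epsilon_n$ for all $\tau\ge0$. Thus $|F_n(\tau)|\le4/\tau+4\epsilon_n$ for $\tau>0$.

The function $F_n$ has the form required in Lemma 7.4, with $\nu(J)=\Re\langle v_n,\mathbf 1_J(V)z\rangle$. This measure is carried by $[r^2,\infty)$, because $\Pi_rz=0$. It satisfies

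$$\|\nu\|\le\|v_n\|_C\|V^{-1/2}z\|\le2(1+\gamma(r)).$$

Consequently, for every $m\ge2$,

$$q_0(v_n)\le2\epsilon_n+9\Big(\frac{8m^2}{r^2}+4\epsilon_n+2^{1-m}(1+\gamma(r))\Big).$$

Let $n\to\infty$ and minimize over $m$. ∎

**Lemma 7.6.** *Under Hypotheses 1–3, $R_rf\to Rf$ and $S_rf\to Sf$ in norm as $r\to\infty$, for every $f\in\mathcal D(C)$. In the setting of Lemma 7.5, also $u_n\to Rf$.*

*Proof.* Let $\|f\|_C\le1$. Apply Lemma 7.5 with $B_n=G_{s_n}$, for an arbitrary sequence $s_n\to\infty$. Here $u_n=R_{s_n}f+\lambda^{-1}(I-\Pi_{s_n})f$. By (2.1), we obtain

$$\limsup_{s\to\infty}\Big(\lambda\|R_sf-R_rf\|^2+\tfrac12\|S_sf-S_rf\|^2\Big)\le\delta(r).$$

By (7.7), both families are Cauchy. For general $B_n$, dissipativity and Lemma 7.5 give $\limsup_n\lambda\|u_n-R_rf\|^2\le\delta(r)$. The last assertion follows from (7.7). ∎

### 7.4. Proof of Theorems 2.2 and 2.3

*Step 1: normalization of the coefficients.* Fix a unit vector $e\in\mathfrak D$. Put $c_k=\langle e,L_ke\rangle$ and $\eta=\|Le\|^2-\sum_k|c_k|^2\ge0$. Define

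$$G'=G+\langle Ge,e\rangle I+\sum_k\bar c_kL_k,\qquad L_k'=L_k-c_kI\quad(k\ge1),\qquad L_0'=\sqrt\eta\,I .$$

Expanding, and using $2\Re\langle e,Ge\rangle=-\|Le\|^2$, shows that these coefficients define the same $\mathcal L_*$ on dyads.

Hypothesis 1 says that $\operatorname{tr}\mathcal L_*(\sigma)=0$ on dyads, and Hypothesis 2 depends only on $\mathcal L_*$ by (7.6). So both persist. Hypothesis 3 persists because $\|L\Pi_r\|^2\le2(1+r^2)^{1/2}\gamma(r)$. In Steps 2 and 3 we drop the primes. We then have

$$Gx=\mathcal L_*(|x\rangle\langle e|)e\qquad(x\in\mathfrak D).\tag{7.9}$$

*Step 2: splitting a scheme.* Let $(\Lambda_n,h_n)$ be as in Theorem 2.3(a), and take $\lambda>1+\max(K,\omega)/2$. We separate a part without jumps, as is customary in deriving the Lindblad form (see [15]). Put

$$E_nx=\Lambda_n(|x\rangle\langle e|)e,\qquad B_n=(E_n-I)/h_n .$$

If $(A_j)$ are Kraus operators of $\Lambda_n$, then $E_n=\sum_j\langle A_je,e\rangle A_j$ and $\sum_j|\langle A_je,e\rangle|^2\le1$. The Cauchy–Schwarz inequality gives

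$$|E_nx\rangle\langle E_nx|\le\Lambda_n(|x\rangle\langle x|).$$

Hence $\|E_n\|\le1$ and $\|E_nx\|_C\le e^{\omega h_n/2}\|x\|_C$. By (7.9), $B_nx\to Gx$ on $\mathfrak D$. So, for large $n$, the $B_n$ satisfy the assumptions of Lemma 7.5.

The map $\mathcal J_n(\varrho)=(\Lambda_n\varrho-E_n\varrho E_n^*)/h_n$ is positive. With $\mathcal A_n=(\Lambda_n-I)/h_n$, we have for every $v\in\mathfrak h$

$$\mathcal A_n(|v\rangle\langle v|)=|B_nv\rangle\langle v|+|v\rangle\langle B_nv|+h_n|B_nv\rangle\langle B_nv|+\mathcal J_n(|v\rangle\langle v|).\tag{7.10}$$

Since $\Lambda_n$ does not increase traces,

$$\operatorname{tr}\mathcal J_n(|v\rangle\langle v|)\le\frac{\|v\|^2-\|E_nv\|^2}{h_n}\le2\Re\langle v,(\lambda-B_n)v\rangle .\tag{7.11}$$

For $x\in\mathfrak D$, identity (7.10) and the convergence $\mathcal A_n\to\mathcal L_*$ on dyads imply

$$\mathcal J_n(|x\rangle\langle x|)\to\sum_k|L_kx\rangle\langle L_kx| .\tag{7.12}$$

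*Step 3: convergence.* Let $\|f\|_C\le1$, and put $u_n=(\lambda-B_n)^{-1}f$, $x=R_rf$ and $v_n=u_n-x$. By Lemma 7.6, $u_n\to Rf$ and $B_nu_n\to\lambda Rf-f$. For $\theta>0$,

$$\pm\big(|u_n\rangle\langle u_n|-|x\rangle\langle x|\big)\le\theta|x\rangle\langle x|+(1+\theta^{-1})|v_n\rangle\langle v_n| .$$

Apply $\mathcal J_n$, and recall that $\pm Y\le Z$ implies $\|Y\|_1\le\operatorname{tr}Z$. From (7.11), (7.12) and Lemma 7.5 we get

$$\limsup_n\Big\|\mathcal J_n(|u_n\rangle\langle u_n|)-\sum_k|L_kx\rangle\langle L_kx|\Big\|_1\le\theta\|S_rf\|^2+2(1+\theta^{-1})\delta(r).$$

Let $r\to\infty$ along a sequence on which $\delta(r)\to0$, and then let $\theta\to0$. Since $Lx=S_rf\to Sf$, it follows that

$$\mathcal J_n(|u_n\rangle\langle u_n|)\to\sum_k|S^kf\rangle\langle S^kf| .$$

By (7.10), $\mathcal A_n(|u_n\rangle\langle u_n|)\to\beta(f)$, while $|u_n\rangle\langle u_n|\to\alpha(f)$. Lemma 7.3 shows that $\Lambda_n^{\lfloor t/h_n\rfloor}$ converges to a semigroup solution. Any two schemes can be treated with the same $\lambda$, so all schemes have the same limit. We call it $(\rho_t)$.

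*Step 4: conclusion.* Given $\mathcal M_n$ as in Theorem 2.3(b), choose $h_n>0$ with $h_n(1+\|\mathcal M_n\|)^2\to0$, and put $\Lambda_n=e^{h_n\mathcal M_n}$. Then

$$\|(\Lambda_n-I)/h_n-\mathcal M_n\|\le h_n\|\mathcal M_n\|^2,\qquad\|\Lambda_n^{\lfloor t/h_n\rfloor}-e^{t\mathcal M_n}\|\le h_n\|\mathcal M_n\| .$$

So (b) follows from (a). It applies to the truncations $\mathcal L_*^r$ of the original coefficients. Hence $(\rho_t)$ exists, preserves the trace and has rate $K$.

If $(\widehat\rho_t)$ is any energy-limited semigroup solution, apply (a) with $\Lambda_n=\widehat\rho_{1/n}$ and $h_n=1/n$. This gives $\widehat\rho_t=\rho_t$.

Finally, for $y,y'\in\mathfrak D_*$ and large $r$, the semigroup $e^{t\mathcal L_*^r}$ satisfies (2.6) with $\Pi_rG^*$ and $\Pi_rL_k^*$ in place of $G^*$ and $L_k^*$. Integrate in time and let $r\to\infty$. ∎

### 7.5. Proof of Theorem 2.4

We first use Nelson's argument [11], in the dissipative form of [16, Appendix B]. The operator $G$ and the inequality $2\Re\langle Vx,Gx\rangle\le K\|x\|_C^2$ extend by continuity to $\mathcal D(V)$. If $y\perp(\lambda-G)\mathfrak D$ and $x=V^{-1}y$, then

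$$0=\Re\langle Vx,(\lambda-G)x\rangle\ge\|x\|_C^2 .$$

Thus $(\lambda-G)\mathfrak D$ is dense.

The map $f\mapsto\mu\alpha(f)-\beta(f)$ is continuous on $\mathfrak h$. At $f=(\lambda-G)x$ it equals $(\mu-\mathcal L_*)(|x\rangle\langle x|)$. By Lemma 7.2, the dyads therefore span a core for the generator $\mathcal A$ of $(\rho_t)$. Any generator that agrees with $\mathcal L_*$ on dyads extends $\mathcal A$, and hence equals it.

If $G$ is $C$-bounded, then $\|\mathcal L_*(|x\rangle\langle y|)\|_1\le c\|x\|_C\|y\|_C$. Since $\mathcal A$ is closed, every $C$-regular operator lies in its domain, and $\mathcal A=\mathcal L_*$ on such operators. As $\rho_t$ preserves $C$-regularity, the last assertion follows. ∎

### 7.6. Proof of Theorem 3.1

For bounded coefficients, Itô's formula shows that $\|X_t^r\|^2$ is a martingale and that

$$\mathbb E|X^r_t\rangle\langle X_t^r|=e^{t\mathcal L_*^r}(\mathbb E|\xi\rangle\langle\xi|);$$

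see [2].

On $\mathfrak h\oplus\mathfrak h$, the operators $C\oplus C$, $G\oplus G$ and $L_k\oplus L_k$ satisfy Hypotheses 1–3. Let $r_n,s_n\to\infty$. The process $X^{r_n}\oplus X^{s_n}$ solves the linear equation with coefficients $G_{r_n}\oplus G_{s_n}$ and $L_k\Pi_{r_n}\oplus L_k\Pi_{s_n}$. As in (7.2), the associated generators $\mathcal M_n$ satisfy the assumptions of Theorem 2.3(b) for the doubled system, with $\omega=K$.

Put $\sigma=\mathbb E|\xi\oplus\xi\rangle\langle\xi\oplus\xi|$. Then

$$\mathbb E\|X_t^{r_n}-X_t^{s_n}\|^2=\operatorname{tr}\left[\begin{pmatrix}I&-I\\-I&I\end{pmatrix}e^{t\mathcal M_n}\sigma\right].$$

By Theorem 2.3(b), this converges locally uniformly to a limit that does not depend on the two sequences. Taking $r_n=s_n$ shows that the limit is zero. Hence $(X^r)$ is Cauchy in $C([0,T];L^2(\mathbb P;\mathfrak h))$.

The martingale property and the covariance formula pass to the limit. So does the equation tested against $y\in\mathfrak D_*$, by the Itô isometry. The energy bound is (2.5). ∎

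### 7.7. Proof of Theorem 4.1

We follow the averaging argument of [7]. Let $\varrho$ be a $C$-regular density operator. The hypothesis gives $Q_r\le KI-\Pi_r(D^2\wedge M)\Pi_r$. Integrate (7.2), and let first $r$ and then $M$ tend to infinity. We obtain

$$\frac1t\int_0^t\operatorname{tr}(D\rho_s(\varrho)D)\,ds\le K+\frac{\mathcal E(\varrho)}t .$$

Since $D$ has compact resolvent, the time averages of $\rho_s(\varrho)$ have a trace-norm limit point $\varrho'$ as $t\to\infty$. This is a stationary density operator, and $\operatorname{tr}(D\varrho'D)\le K$.

If $\varrho_\infty$ is any stationary density operator, then $\|\varrho'-\varrho_\infty\|_1\le\|\varrho-\varrho_\infty\|_1$. Let $\varrho\to\varrho_\infty$ and use lower semicontinuity. ∎

### 7.8. Proof of Theorems 5.1 and 5.2

We reduce both theorems to problems on a Hilbert space. For this we use the familiar device of returning lost probability to a fixed state [4, 15].

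**Lemma 7.7.** *Let $C_0\ge0$ be self-adjoint in $\mathfrak h_0$, and let $\mathfrak D_0$ be its space of vectors with bounded spectral support. Suppose that $G_0:\mathfrak D_0\to\mathfrak h_0$ satisfies*

$$\Re\langle x,G_0x\rangle\le0,\qquad\Re\langle C_0^2x,G_0x\rangle\le0 .\tag{7.13}$$

*Put $\mathfrak h=\mathbb Ce_0\oplus\mathfrak h_0$, $C=0\oplus C_0$ and $G=0\oplus G_0$. Then there are $L_k$ for which Hypotheses 1 and 2 hold with $K=0$, and which have the following property.*

*Distinct contraction semigroups $P^0$ on $\mathfrak h_0$ whose generators extend $G_0$ give distinct trace preserving semigroup solutions. The solution has rate $0$ if $\|C_0P^0_tx\|\le\|C_0x\|$ for all $t\ge0$ and $x\in\mathcal D(C_0)$.*

*Proof.* Choose linear functionals $l_k$ on $\mathfrak D$ with $\sum_k|l_k(x)|^2=-2\Re\langle x,Gx\rangle$, and put $L_kx=l_k(x)e_0$. Then (2.1) holds, and $\ell(x)=2\Re\langle C^2x,Gx\rangle\le0$. With $P_t=1\oplus P_t^0$, set

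$$\rho_t(\varrho)=P_t\varrho P_t^*+\operatorname{tr}\big((I-P_t^*P_t)\varrho\big)\,|e_0\rangle\langle e_0| .$$

These maps form a semigroup of trace preserving quantum operations, and differentiation gives (2.4). The identity $\rho_t(|x\rangle\langle e_0|)=|P_tx\rangle\langle e_0|$ recovers $P_t$ from $\rho_t$. The energy bound follows from $Ce_0=0$. ∎

**Proof of Theorem 5.1.**

*Step 1: the operator.* Let $m_n=16^nm_0$ for $n\ge0$, where the integer $m_0$ will be chosen large. Let $\mathfrak h_0$ have orthonormal basis $e_{n,j}$, with $n\ge0$ and $m_n\le j\le2m_n$. We call the span of the $e_{n,j}$ with fixed $n$ the $n$th block. Put $C_0e_{n,j}=je_{n,j}$. Then $C_0$ has compact resolvent, and $\mathfrak D_0$ consists of the finitely supported vectors.

Define $U_n:\mathfrak h_0\to L^2(0,\infty)$ by

$$(U_nx)(s)=10^{m_n}\sum_jx_{n,j}e^{-js}.$$

Consider two nonnegative forms, corresponding to a free end and a fixed end:

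$$\phi_M(x,y)=\sum_{n<M}2^n\langle(U_{n+1}-U_n)x,(U_{n+1}-U_n)y\rangle,$$

$$\phi_M'(x,y)=\phi_M(x,y)+2^M\langle U_Mx,U_My\rangle .$$

Let $\Phi_M$ and $\Phi_M'$ be the associated finite-rank operators, and put

$$B_M=-C_0^{-1/2}\Phi_MC_0^{1/2},\qquad B_M'=-C_0^{-1/2}\Phi'_MC_0^{1/2}.$$

If $x$ is supported in the blocks $n<M$, then $B_Mx=B'_Mx$, and this vector does not depend on $M$. Call it $G_0x$.

We have $U_nC_0y=-(U_ny)'$. Also, $\Re\langle Z,-Z'\rangle=\frac12|Z(0)|^2$ for every finite sum $Z$ of decaying exponentials. Hence $\Re\phi_M(y,C_0y)\ge0$, and likewise for $\phi_M'$. Now

$$-\langle x,B_Mx\rangle=\phi_M(C_0^{-1/2}x,C_0^{1/2}x),\qquad-\langle C_0^2x,B_Mx\rangle=\phi_M(C_0^{3/2}x,C_0^{1/2}x).$$

It follows that $B_M$, $B_M'$ and $G_0$ all satisfy (7.13).

If $x$ has spectral support in $[0,r]$, it involves only blocks with $m_n\le r$. Then $G_0x$ involves only blocks with $m_n\le16r$. These contain $O(r)$ basis vectors, and the relevant matrix entries are at most $c\,r\,10^{17r}$. Thus

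$$\|G_0\mathbf 1_{[0,r]}(C_0)\|\le c\,10^{18r}.\tag{7.14}$$

*Step 2: two semigroups.* The resolvents $(I-B_M)^{-1}$ and $(I-B'_M)^{-1}$ are contractions for both $\|\cdot\|$ and $\|C_0\cdot\|$. Since $C_0$ has compact resolvent, both converge strongly along a subsequence. By (7.1) and the Trotter–Kato theorem, we obtain contraction semigroups $P$ and $P'$ whose generators extend $G_0$. Both are contractive for $\|C_0\cdot\|$, by lower semicontinuity.

For $f\in\mathfrak D_0$,

$$\langle C_0^{1/2}f,(I-B_M)^{-1}C_0^{-1/2}f\rangle=\langle f,(I+\Phi_M)^{-1}f\rangle=\sup_{x\ne0}\frac{|\langle f,x\rangle|^2}{\|x\|^2+\phi_M(x,x)},\tag{7.15}$$

and the same holds with primes. Take $\chi=\mathbf 1_{[0,\log2]}$ and $f=U_0^*\chi$. We show that (7.15) separates $P$ from $P'$.

*Step 3: the fixed end.* Write $U_0x=U_Mx-\sum_{n<M}(U_{n+1}-U_n)x$. The Cauchy–Schwarz inequality gives $\|U_0x\|^2\le2\phi'_M(x,x)$. Since $\|\chi\|\le1$, the primed version of (7.15) is at most $2$ for every $M$.

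*Step 4: the free end.* Consider the Bernstein polynomials

$$p_m(t)=\sum_{j=m}^{2m}\binom{2m}{j}t^j(1-t)^{2m-j}=\sum_{j=m}^{2m}b_{m,j}t^j .$$

Their coefficients satisfy $\sum_j|b_{m,j}|\le9^m$. Bounding the binomial tails term by term gives

$$|p_m(t)-\mathbf 1_{[1/2,1]}(t)|\le(4t(1-t))^m\qquad(0\le t\le1).$$

Therefore

$$\int_0^\infty|p_m(e^{-s})-\chi(s)|^2ds\le\int_0^1(4t(1-t))^{2m}\,\frac{dt}t=\frac{4^{2m}}{2m\binom{4m}{2m}}\le\sqrt{2/m}.$$

Define $z\in\mathfrak h_0$ by $z_{n,j}=10^{-m_n}b_{m_n,j}$, so that $(U_nz)(s)=p_{m_n}(e^{-s})$. For every $M$,

$$\|z\|^2\le\sum_n(9/10)^{2m_n},\qquad\phi_M(z,z)\le\sum_n2^n\cdot4\sqrt{2/m_n}=8\sqrt{2/m_0}.$$

Both bounds tend to zero as $m_0\to\infty$, whereas $\langle f,z\rangle=\langle\chi,U_0z\rangle\to\log2$. For large $m_0$, the quantity (7.15) is thus at least $3$ for every $M$. Hence $P\ne P'$.

*Step 5: scaling.* Replace $C_0$ by $\theta C_0$, keeping $G_0$, $P$ and $P'$. This preserves (7.13) and the contraction properties, and it changes the bound in (7.14) to $c\,10^{18r/\theta}$. Choose $\theta$ large and apply Lemma 7.7. ∎

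**Proof of Theorem 5.2.** In $\mathfrak h_0=\ell^2(\mathbb N)$, let $C_0e_j=2^je_j$ for $j\ge1$. Let $T$ be the Jacobi matrix with diagonal entries $5/2$ and off-diagonal entries $-1$. With $p=1+\varepsilon/2$, put $G_0=-C_0^pTC_0^p$ on $\mathfrak D_0$. This operator is $C_0^{2+\varepsilon}$-bounded.

We have $T\ge\frac12I$. The real part of $C_0TC_0^{-1}$ has diagonal entries $5/2$ and off-diagonal entries $-5/4$, so it is nonnegative. These two facts give (7.13).

The sequence $2^j-2^{-j}$ solves the recurrence defined by $T$. Hence $y_j=2^{-pj}(2^j-2^{-j})$ defines a nonzero element of $\ell^2$ with $G_0^*y=0$. So the strictly positive symmetric operator $-G_0$ has two different nonnegative self-adjoint extensions. Indeed, its Friedrichs extension is strictly positive, while its Krein extension annihilates $y$ [1]. Apply Lemma 7.7 to the corresponding semigroups. ∎

### 7.9. Proof of Theorems 6.1 and 6.2

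For Theorem 6.1, take $C=((I+N)^p-I)^{1/2}$. Then $\mathfrak D$ is the space of finite-particle vectors, which is invariant under the coefficients and their adjoints. Hypothesis 1 follows from the definition of $G$, and Hypothesis 2 is (6.1). Hypothesis 3 holds because $\|G\Pi_r\|$ grows at most like a power of $r$. ∎

For Theorem 6.2, write $L=A-B$ with $A=N(N-I)$ and $B=a^2N$. Then $[N,L]=2B$. With $V=I+N$,

$$\ell(x)=\Re\langle Lx,[N,L]x\rangle=\|Ax\|^2-\|Bx\|^2-\|Lx\|^2 .$$

Since $A^*A-B^*B=-N^2(N-I)\le0$, we get $\ell(x)\le0$.

(i) On sequences, $L$ and its formal adjoint act by

$$(Lx)_n=(n-1)y_n-\sqrt{(n+1)(n+2)}\,y_{n+2},\qquad\text{where }y_n=nx_n,$$

$$(L^\dagger z)_n=n\big((n-1)z_n-\sqrt{n(n-1)}\,z_{n-2}\big).$$

We use sequences supported on odd $n$. Put $z_1=1$ and $z_n=\sqrt{n/(n-1)}\,z_{n-2}$, so that $L^\dagger z=0$. From $(n/(n-1))^2\le n/(n-2)$ we obtain $z_n\le n^{1/4}$.

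Solve $Lx=z$ recursively, starting from $y_1=0$. Then $|y_{n+2}|\le|y_n|+n^{-3/4}$. Hence $x_n=O(n^{-3/4})$, and $x\in\ell^2$. By construction, $x\perp L^*L\mathfrak D$.

Suppose that $L^*L$ were essentially self-adjoint on $\mathfrak D$. There would then be $x^{(i)}\in\mathfrak D$ with $x^{(i)}\to x$ and $L^*Lx^{(i)}\to0$. This forces $\|Lx^{(i)}\|\to0$, contradicting $(Lx^{(i)})_1\to z_1=1$.

(ii) If $p\ge4$, then $G$ is $(I+N)^p$-bounded. Were (6.1) true, the first paragraph of Section 7.5 would show that $(\lambda-G)\mathfrak D$ is dense. This contradicts (i).

(iii) By (i), there is $g\ne0$ orthogonal to $(I-G)\mathfrak D$. Suppose that (H) holds for an operator $C$ with core $\mathfrak D$. Then $g\perp(I-G)\mathcal D(C)$. Let $X$ be the $C$-solution of (1.3) starting from $x\in\mathfrak D$. Taking expectations gives $\mathbb E\langle g,X_t\rangle=e^t\langle g,x\rangle$. But (H) includes the bound $\mathbb E\|X_t\|^2\le\|x\|^2$. Thus $g\perp\mathfrak D$, a contradiction. ∎
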